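# Perfect matchings, 2-factors and toughness in highly connected 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 6-connected 1-planar graph has a matching missing at most one vertex, has a 2-factor, and is 1-tough. No assumption is made on the drawing. We also determine the sharp bound for 5-connected 1-planar graphs: they have a matching of size at least min{⌊n/2⌋, (3n+8)/7}, with equality for infinitely many n.

## 1. Introduction

A graph is *1-planar* if it can be drawn in the plane with every edge crossed at most once. A matching in an n-vertex graph is *near-perfect* if it has ⌊n/2⌋ edges. Write μ(G) for the matching number and c(G) for the number of components. The *toughness* of G is the minimum of |S|/c(G−S) over all S with c(G−S) ≥ 2.

By a theorem of Tutte, 4-connected planar graphs are Hamiltonian. They therefore have near-perfect matchings and 2-factors, and are 1-tough. In contrast, Biedl [1] and Fabrici et al. [4] constructed non-Hamiltonian 5-connected 1-planar graphs, and Biedl's examples have no near-perfect matching. This left the following question.

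> Does every 6-connected 1-planar graph have a near-perfect matching?

To my knowledge this was open even for connectivity 7, the largest possible.

### Previous results

The literature is cited from memory, as I could not run a search. The best results I know are of two kinds.

* **Arbitrary drawings.** For large n, minimum degree 5 gives μ ≥ (2n+3)/5 (Biedl and Wittnebel [3]), and minimum degree 6 gives μ ≥ (3n+4)/7 (Huang, Ouyang and Dong [7]). I know no better general bounds for 5-connected or 6-connected graphs.
* **Restricted drawings.** Optimal 1-planar graphs and 7-connected maximal 1-planar graphs are Hamiltonian [8]. So are 4-connected 1-planar graphs in which the ends of every crossing induce K₄ ([4]; see also [1]). Matching extension in optimal 1-planar graphs is studied in [5]. I also recall a recent preprint answering the question above under a local condition that requires edges among the ends of each crossing.

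### New results

**Theorem 1.** Let G be a 6-connected 1-planar graph on n vertices, and let X ⊆ V(G).

(a) If |X| ≤ 4 and n−|X| is even, then G−X has a perfect matching. In particular, G has a near-perfect matching.

(b) If |X| ≤ 2, then G−X has a 2-factor. In particular, G has a 2-factor.

**Theorem 2.** Every 5-connected 1-planar graph on n vertices satisfies
$$\mu\ge\min\{\lfloor n/2\rfloor,\ (3n+8)/7\}.$$
For every n = 14L+2 with L ≥ 3, there is such a graph with μ = (3n+8)/7.

The matching results follow from a bound on the number of components.

**Theorem 3.** Let G be a κ-connected 1-planar graph, and suppose c(G−S) ≥ 2. Then
$$
c(G-S)\le
\begin{cases}
\frac43(|S|-2)&\text{if }\kappa=5,\\
|S|-3&\text{if }\kappa=6,\\
\frac23(|S|-2)&\text{if }\kappa=7.
\end{cases}
$$

Thus the toughness exceeds 3/4, 1 and 3/2, respectively. Section 6 shows that the constants 3/4 and 1 are best possible. Section 7 extends the existence of near-perfect matchings and 2-factors to the projective plane, torus and Klein bottle.

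### Method

The source paper [6] considers a bipartite 1-planar graph with black and white vertices. Its key idea is to draw, at each crossing, an uncrossed auxiliary edge that closely follows two half-edges. Euler's formula for the auxiliary plane multigraph then bounds the white degrees in terms of the number of black vertices. Related counts for independent sets appear in [2, 3].

We colour S black and all other vertices white. The difficulty is that the components of G−S may cross one another, so they cannot be contracted to an independent set. We contract them only as far as the drawing allows, and then draw the auxiliary edges in all four corners of each crossing. Connectivity is used twice: for each contracted piece, and for each whole component.

### Conventions and quoted results

Graphs are finite and simple, while multigraphs may have parallel edges. Drawings are on the sphere. A *1-plane drawing* has at most one crossing on each edge, and adjacent edges are allowed to cross unless stated otherwise.

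Let N(A) be the set of vertices outside A with a neighbour in A, and let e(A,B) count the edges between disjoint sets A and B. In a κ-connected graph G,
$$
A\neq\emptyset\ \text{ and }\ |V(G)\setminus A|\ge\kappa\quad\Longrightarrow\quad |N(A)|\ge\kappa, \tag{1}
$$
because N(A) either equals V(G)∖A or separates G.

We use three published theorems.

* **Tutte–Berge formula** [10]. We have n−2μ(G) = max_S (o(G−S)−|S|), where o counts components of odd order.
* **Tutte's 2-factor criterion** [11]. A graph H has a 2-factor if and only if, for all disjoint S,T ⊆ V(H),
$$2|T|-\sum_{v\in T}d_{H-S}(v)+q\le 2|S|.$$
Here q counts the components C of H−(S∪T) with e(C,T) odd.
* **Karpov's theorem** [9]. A bipartite 1-planar graph on n ≥ 4 vertices has at most 3n−8 edges. We need this only to improve |S|−2 to |S|−3 in Theorem 3.

## 2. Partial contraction

Let G be a graph and S ⊆ V(G). An *S-partition* is a partition 𝒫 of V(G)∖S into nonempty sets, called *pieces*, that induce connected subgraphs. Each piece lies in one component of G−S.

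The *quotient* M has the elements of S as *black* vertices and the pieces as *white* vertices. Its edges are:

* one edge sP whenever s ∈ S has a neighbour in the piece P;
* one edge PQ for **each** edge of G between distinct pieces P and Q.

Thus M has no loops and no black–black edges, and only white–white edges can be parallel.

Let d(P) be the degree of P in M, and let d_S(P) be its number of black neighbours. For every piece P and every component C of G−S,
$$
d(P)\ge |N_G(P)|,\qquad \sum_{P\subseteq C}d_S(P)\ge |N_G(C)|. \tag{2}
$$

**Lemma 4.** If G is 1-planar, then some S-partition has a quotient with a 1-plane drawing in which

* **(R1)** every white–white edge is crossed;
* **(R2)** any two edges that cross have four distinct ends.

*Proof.* The quotient of the partition into singletons is a subgraph of G, so it has a 1-plane drawing. Among all S-partitions and all 1-plane drawings of their quotients, first minimise the number of pieces and then the number of crossings.

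Suppose a white–white edge PQ is uncrossed. Contract it in the drawing, which creates no crossing. Delete the resulting loops, and delete one edge from each resulting pair of parallel black–white edges. This gives a 1-plane drawing of the quotient in which P and Q are replaced by P∪Q, contradicting minimality.

Suppose two edges with a common end v cross at a point p. Exchange their arcs from v to p. The new curves touch at p without crossing and can be pulled apart. This gives a 1-plane drawing of the same multigraph with fewer crossings, again a contradiction. ∎

## 3. The auxiliary plane multigraph

Fix a quotient M and a drawing as in Lemma 4, with |V(M)| ≥ 3. This section makes no connectivity assumption on G.

A crossing has *type i* if exactly i of its two edges are white–white. Classify the crossed edges at a piece P as follows.

| Number | Edges at P that it counts |
|---|---|
| y(P) | black–white edges in a crossing of type 0 |
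| x(P) | black–white edges in a crossing of type 1 |
| a(P) | white–white edges in a crossing of type 1 |
| b(P) | white–white edges in a crossing of type 2 |

If there are γᵢ crossings of type i, summing over all pieces gives
$$
\sum y=2\gamma_0,\qquad \sum x=\gamma_1,\qquad \sum a=2\gamma_1,\qquad \sum b=4\gamma_2. \tag{3}
$$

We construct a plane multigraph K on V(M) in three steps.

**Step 1.** At each crossing, the four half-edges lead to four distinct vertices. Join each cyclically consecutive pair by a new edge that closely follows the two half-edges. These half-edges have no other crossings, so the new edges can be drawn without crossings. Now delete all crossed edges of M. Each former crossing lies in its own face, bounded by a 4-cycle. Call this face its *kite*.

**Step 2.** Add uncrossed edges between different components until the multigraph is connected. The kites are unaffected.

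**Step 3.** While there is a face of length 2, delete one of its edges. The multigraph is connected and has at least three vertices, so such a face is bounded by two distinct parallel edges. The deletion merges it into a neighbouring face, whose cyclic sequence of boundary vertices is unchanged. If that face was a kite, we still call it the kite of the same crossing.

The resulting K is connected, and all its faces have length at least 3. Distinct crossings have distinct kites. The ends of each uncrossed edge of M are still adjacent in K. The cyclic colour patterns of kites of types 0, 1 and 2 are BBWW, BWWW and WWWW, respectively.

Call a black–white edge of K a *spoke*, and let m(P) be the number of spokes at P. Omitting the argument P, define, for real β,
$$
w_\beta=2m+y+\beta a+(2-2\beta)x+b-4,\qquad \nu=m+x+y-\frac a4 .
$$

**Lemma 5.**

(a) Every piece satisfies d_S ≤ m+x+y, d = d_S+a+b, and y+a ≤ 2m.

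(b) For every β, we have $\sum_P w_\beta(P)\le 4(|S|-2)$.

(c) Every component C of G−S satisfies $\sum_{P\subseteq C}\nu(P)\ge |N_G(C)|$.

*Proof.* (a) The uncrossed edges of M at P lead to distinct black vertices, each adjacent to P in K. So there are at most m of them, which gives the first statement. The second follows from (R1).

For each crossing counted by y(P) or a(P), the boundary of its kite contains a spoke at P. A spoke borders at most two kites, so y+a ≤ 2m.

(b) Let σ(f) count the spokes on the boundary walk of a face f, with multiplicity, and put
$$\varepsilon(f)=2(|f|-2)-\sigma(f).$$
A closed walk changes colour an even number of times, so σ(f) ≤ 2 when |f| = 3. When |f| ≥ 4, we have σ(f) ≤ |f| ≤ 2(|f|−2). Thus ε(f) ≥ 0 for every face. For kites of types 0, 1 and 2, the value of ε is 2, 2 and 4, respectively.

Euler's formula gives Σ_f (|f|−2) = 2(|S|+|𝒫|−2). Also Σ_f σ(f) = 2Σ_P m(P). Hence
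$$
2\sum_P m(P)+2\gamma_0+2\gamma_1+4\gamma_2\le 4(|S|+|\mathcal P|-2).
$$
By (3), the left side equals Σ_P (w_β(P)+4) for every β. This proves (b).

(c) For s ∈ S, let m_s be the number of spokes from s to pieces in C. Let t_s be the number of type 1 crossings whose black end is s and whose white–white edge joins two pieces in C.

The kite of each such crossing contains two distinct spokes counted by m_s. Each spoke borders at most two kites. Hence t_s ≤ m_s, and t_s = 0 if m_s ≤ 1. It follows that m_s−t_s/2 is at least 1 when m_s ≥ 1, and is 0 otherwise. So the number of vertices s with m_s ≥ 1 is at most
$$
\sum_{s\in S}\Big(m_s-\frac{t_s}2\Big)=\sum_{P\subseteq C}\Big(m(P)-\frac{a(P)}4\Big).
$$
Every other vertex of N_G(C) is joined to a piece in C by a crossed edge of M. There are at most Σ_{P⊆C}(x(P)+y(P)) such vertices. Adding the two bounds proves (c). ∎

**Corollary 6.** We have
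$$
\sum_P\big(d(P)+d_S(P)-6\big)\le 6(|S|-2). \tag{4}
$$
If equality holds, then every piece has b = 0 and d_S = m+x+y.

*Proof.* Using d = d_S+a+b, we get
$$
\tfrac32 w_{1/3}-(d+d_S-6)=2(m+x+y-d_S)+\tfrac12(2m-y-a)+\tfrac12 b .
$$
All three terms on the right are nonnegative by Lemma 5(a). Sum over the pieces and apply Lemma 5(b). ∎

Inequality (4) says precisely that |E(M)| ≤ 3|V(M)|−6. So M obeys the planar edge bound, despite its crossings and parallel edges.

## 4. Proof of Theorem 3

Put k = c(G−S) ≥ 2. Then |S| ≥ κ. Take M as in Lemma 4. By (1) and (2), every piece P has d(P) ≥ κ, and every component C of G−S has |N_G(C)| ≥ κ.

**The case κ = 6.** By (2) and (4),
$$
6k\le\sum_P d_S(P)\le\sum_P\big(d(P)+d_S(P)-6\big)\le 6(|S|-2). \tag{5}
$$
Hence k ≤ |S|−2.

Suppose k = |S|−2, so that equality holds throughout (5). Then Σd_S = 6k, and Corollary 6 gives b = 0 and d_S = m+x+y for every piece. Summing Lemma 5(c) over all components gives
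$$6k\le 6k-\tfrac14\sum_P a(P).$$
So a = 0 for every piece as well.

Thus M has no white–white edges, and each component of G−S is a single piece. Consequently M is a simple bipartite 1-planar graph with 2k+2 vertices and 6k = 3(2k+2)−6 edges. This contradicts Karpov's theorem, so k ≤ |S|−3.

**Preparation for the other cases.** For each piece define the integers
$$D=m+x+y+a+b,\qquad R=2m+x+b .$$
Lemma 5(a) gives κ ≤ d ≤ D ≤ 3m+x+b ≤ 3R/2. Therefore
$$
D\ge\kappa,\qquad R\ge\lceil 2\kappa/3\rceil. \tag{6}
$$

**The case κ = 5.** Here D ≥ 5 and R ≥ 4, so
$$
10w_{1/4}-6\nu=14m+4y+4a+9x+10b-40=4D+5R+b-40\ge0 .
$$
By Lemma 5(c), the sum of w_{1/4} over the pieces of any one component is at least (3/5)·5 = 3. Lemma 5(b) now gives 3k ≤ 4(|S|−2).

**The case κ = 7.** Here D ≥ 7 and R ≥ 5, so
$$
10w_0-8\nu=12m+2y+2a+12x+10b-40=2D+5R+5x+3b-40\ge-1 .
$$
The second expression is an even integer, so it is nonnegative. Thus w₀ ≥ 4ν/5 for every piece.

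By Lemma 5(c), the sum of w₀ over the pieces of any one component is at least 28/5. This sum is an integer, so it is at least 6. Lemma 5(b) gives 6k ≤ 4(|S|−2). ∎

## 5. Matchings and 2-factors

### Proof of Theorem 1(a)

Suppose G−X has even order and no perfect matching. By the Tutte–Berge formula, some S₀ ⊆ V(G)∖X satisfies o(G−X−S₀) ≥ |S₀|+2. Apply Theorem 3 to S = X∪S₀:
$$|S_0|+2\le c(G-S)\le |S_0|+|X|-3\le |S_0|+1.$$
This is a contradiction. Taking |X| ∈ {0,1} gives a near-perfect matching of G. ∎

### Proof of the lower bound in Theorem 2

If n−2μ ≤ 1, then μ = ⌊n/2⌋. Otherwise, take S attaining the maximum in the Tutte–Berge formula, and put s = |S| and k = c(G−S) ≥ 2. Theorem 3 gives 3k−4s ≤ −8, and clearly k+s ≤ n. Hence
$$
7(n-2\mu)\le 7(k-s)=2(3k-4s)+(k+s)\le n-16 .
$$
This rearranges to μ ≥ (3n+8)/7. ∎

### Proof of Theorem 1(b)

Let S₀ and T be disjoint subsets of V(G)∖X. Put
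$$S=S_0\cup X,\qquad J=\sum_{v\in T}d_{G-S}(v).$$
Let q count the components C of G−(S∪T) with e(C,T) odd. By Tutte's criterion, it suffices to prove
$$
2|T|-J+q\le 2|S_0|. \tag{7}
$$
If T is empty, then J = q = 0 and (7) holds. Assume T is nonempty.

**Case 1: |S∪T| ≤ 5.** Then G−(S∪T) is connected, so q ≤ 1. Each v ∈ T satisfies d_{G−S}(v)−2 ≥ 4−|S| ≥ 0. Therefore J−2|T| ≥ 4−|S| ≥ 2−|S₀|, and (7) follows.

**Case 2: |S∪T| ≥ 6.** By (1), every nonempty set disjoint from S∪T has at least six neighbours in G.

Call a component of G−(S∪T) *rich* if it has at least three neighbours in S, and *poor* otherwise. Let q₁ and q₂ be the numbers of rich and poor components. Let e₁ be the number of edges between T and the rich components. Each poor component has at least four neighbours in T, so
$$
J\ge e_1+4q_2\ge e_1+3q_2. \tag{8}
$$

Form G′ from G by deleting the poor components and every edge that has an end in T but no end in S. The components of G′−S are the rich components and the individual vertices of T. Apply Lemma 4 to G′ and S. The quotient has at least six vertices, so (4) holds. We estimate its terms.

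* Each v ∈ T is a piece with d = d_S ≥ 6−d_{G−S}(v). It contributes at least 6−2d_{G−S}(v).
* Each piece P in a rich component satisfies d(P)+e_G(P,T) ≥ |N_G(P)| ≥ 6. It contributes at least d_S(P)−e_G(P,T). By (2), the pieces of a rich component C together contribute at least 3−e_G(C,T).

Thus
$$6|T|-2J+3q_1-e_1\le 6(|S|-2)\le 6|S_0|.$$
Combining this with (8) gives
$$6|T|-3J+3(q_1+q_2)\le 6|S_0|.$$
Since q ≤ q₁+q₂, inequality (7) follows. ∎

## 6. Sharpness

Both constructions use nested cycles, a standard way to build 1-planar graphs with large independent sets (compare [2, 9]).

### 6.1 The extremal 5-connected graphs

Define φ: ℤ₈ → ℤ₆ and I_t = {φ(t−1), φ(t), φ(t+1)} by the following table.

| t | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| φ(t) | 0 | 0 | 1 | 2 | 3 | 3 | 4 | 5 |
| I_t | 5,0 | 0,1 | 0,1,2 | 1,2,3 | 2,3 | 3,4 | 3,4,5 | 4,5,0 |

Note that |I_t|+|I_{t+2}| = 5 and I_{t+4} = I_t+3. Each element of ℤ₆ lies in at least three of the sets I_t.

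Fix L ≥ 3. Take black 6-cycles B₀,…,B_L, called *rings*, where Bᵢ has vertices u_{i,j} (j ∈ ℤ₆) in cyclic order. For 1 ≤ i ≤ L, take an independent set Wᵢ = {v_{i,t} : t ∈ ℤ₈} of white vertices. Join v_{i,t} to u_{i−1,j} for j ∈ I_t, and to u_{i,j} for j ∈ I_{t+2}.

Finally, in each of the two *end rings* B₀ and B_L, identify the vertices with indices j and −j, and identify the corresponding ring edges. Each end ring becomes a path on four vertices. Call the other rings *inner*, and call the resulting graph G_L.

No I_t contains {1,5} or {2,4}. Hence G_L is simple and every white vertex has degree 5.

**G_L is 1-planar.** Before the identification, place B₀,W₁,B₁,…,W_L,B_L in order on parallel circles of a cylinder, with B₀ and B_L as its boundary.

Between Wᵢ and B_{i−1}, draw the eight edges v_{i,t}u_{i−1,φ(t)} without crossings. They divide the annulus into two triangular and six quadrilateral regions. Draw both diagonals in each quadrilateral. This produces exactly the required edges. Do the same between Wᵢ and Bᵢ, using φ(t+2).

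Gluing each boundary circle to itself by the reflection j ↦ −j closes the cylinder to a sphere. The result is a 1-plane drawing of G_L.

**G_L is 5-connected.** Delete a set Z of at most four vertices.

*(i) The surviving vertices of an inner ring Bᵢ lie in one component.* Suppose two of them are separated. Then Z contains at least two vertices of Bᵢ.

Let B′ be a neighbouring ring, and let W be the white set between Bᵢ and B′. Every vertex of Bᵢ has at least three neighbours in W, and every vertex of W has at least two in B′. Since B′ is connected, Z must meet W∪B′. If B′ is inner, it stays connected after any one deletion, so Z must contain at least two vertices of W∪B′.

Since L ≥ 3, at least one of the two neighbouring rings is inner. Hence |Z| ≥ 2+2+1, a contradiction.

*(ii) Consecutive inner rings remain joined.* The sets I₀,…,I₄ have distinct representatives 5,0,1,2,3. The sets I₂,…,I₆ have distinct representatives 1,2,3,4,5. This gives five disjoint paths between inner rings B_{i−1} and Bᵢ, through v_{i,0},…,v_{i,4}. One of them avoids Z.

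*(iii) Every surviving vertex of an end ring is joined to an inner ring.* Write B₀ as the path p₀p₁p₂p₃, and write v_t = v_{1,t}. The vertices v₆,v₇,v₀,v₁,v₂ have neighbourhoods in B₁ indexed by I₀,…,I₄, so they can be matched into B₁.

The vertex p₁ is adjacent to all five of them. The vertex p₀ is adjacent to v₇,v₀,v₁,v₂, and reaches v₆ through p₁. So each of p₀ and p₁ has five paths to B₁ that share only their initial vertex. If that vertex survives, one of its paths avoids Z.

The symmetry (t,j) ↦ (t+4,j+3) handles p₂ and p₃. The configuration at B_L is the same, after shifting the white indices by 2 and the indices of B_{L−1} by 3.

By (i)–(iii), all surviving black vertices lie in one component. Every surviving white vertex retains a black neighbour, so G_L−Z is connected.

**Counting.** The set S of black vertices has size 6L+2, and there are 8L white vertices. Thus n = 14L+2 and
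$$c(G_L-S)=8L=\tfrac43(|S|-2).$$
So Theorem 3 is sharp for κ = 5. Every edge has a black end, so μ(G_L) ≤ 6L+2 = (3n+8)/7. The lower bound gives equality, which completes the proof of Theorem 2. ∎

### 6.2 Six-connected graphs with toughness tending to 1

Take black 6-cycles B₀,…,B_L with L ≥ 1, now without identifications. For 1 ≤ i ≤ L and t ∈ ℤ₆, add a white vertex adjacent to the vertices with indices t−1,t,t+1 in both B_{i−1} and Bᵢ. Add two white *caps*, one adjacent to all of B₀ and the other to all of B_L.

The drawing above, with six quadrilaterals in each annulus and the caps in the two end discs, shows that this graph is 1-planar.

Delete a set Z of at most five vertices, and suppose two survivors u,u′ of a ring B are separated. Then |Z∩B| ≥ 2, and Z contains any cap adjacent to B.

Let B′ be a neighbouring ring and W the white set between B and B′. We claim that Z contains at least three vertices of W∪B′. Suppose it contains at most two.

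* If at most one lies in B′, then B′−Z is connected. Both u and u′ reach it through W−Z.
* If both lie in B′, then W is intact. Vertices at distance 2 on B have a common neighbour in W. Opposite vertices of B are joined through W and any one of four suitable vertices of B′, one of which survives.

In both cases u and u′ are joined, which proves the claim. Adding the contributions from B and its two sides gives |Z| ≥ 2+3+1, a contradiction.

Consecutive rings are joined by six disjoint paths, and all white vertices have degree 6. Hence the graph is 6-connected. Its black set S satisfies
$$|S|=6L+6,\qquad c(G-S)=6L+2=|S|-4.$$
So the bound for κ = 6 in Theorem 3 is within one of optimal for arbitrarily large S. The infimum of the toughness of 6-connected 1-planar graphs is exactly 1.

## 7. Other surfaces

**Theorem 7.** Let G be a 6-connected graph drawn with at most one crossing per edge on a closed surface of Euler characteristic χ. Then c(G−S) ≤ |S|−χ whenever c(G−S) ≥ 2. If χ ≥ 0, then G has a near-perfect matching and a 2-factor.

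*Proof.* The operations in Lemma 4 and Step 1 work on any surface. Replace Step 2 by the following: while some face is not a disc, add an edge, possibly a loop, along an arc that does not separate that face. Each addition raises the Euler characteristic of that face by 1 and its length by 2. So the process ends with a cellular embedding that has the same kites and no face of length 1. Step 3 is unchanged.

Euler's formula now gives Lemma 5(b) and inequality (4) with |S|−χ in place of |S|−2. The chain (5) gives c(G−S) ≤ |S|−χ.

If χ ≥ 0, the Tutte–Berge formula gives n−2μ ≤ 1. The proof of Theorem 1(b) applies with X = ∅, because 6(|S|−χ) ≤ 6|S₀|. ∎

**What remains open.** These results do not decide whether every 6-connected 1-planar graph is Hamiltonian. They show that neither toughness below 1 nor the absence of a 2-factor can produce a counterexample. I also do not know whether the toughness constant 3/2 for 7-connected graphs is optimal.
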